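\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{{\mathbb{P}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Nc}{{\mathcal{N}}}
\newcommand{\Rc}{{\mathcal{R}}}
\newcommand{\uc}{\operatorname{uc}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\begin{document}

\title{Matrix Roots and the Ulrich Complexity of Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero, a hypersurface of fixed degree
$d\ge3$ in $n$ variables carries an Ulrich sheaf of rank at most
$\exp(n^{\lfloor d/2\rfloor+o(1)})$.  For a general hypersurface, the
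classical construction has $d-1$ in place of $\lfloor d/2\rfloor$.
For cubics the new exponent is optimal, so that every smooth cubic in
$n$ variables has Ulrich complexity $\exp(n^{1+o(1)})$.  The same
results hold for the least dimension of a representation of the
generalized Clifford algebra.
\end{abstract}


\maketitle

\section*{Introduction}

Every hypersurface carries an Ulrich sheaf, and this paper is about
how small the rank of such a sheaf can be.  Section~1 shows how to
write a form of degree $d$ as the $d$-th power of a matrix of linear
forms that is much smaller than the classical one.  Section~2 turns
these matrices into Ulrich sheaves and determines the growth exponent
of the least rank for smooth cubics.

We first describe the problem and what is known about it.

\subsection*{Ulrich Complexity}
Let $K$ be an algebraically closed field of characteristic $0$, and let
$f\in S=K[x_1,\dots,x_n]$ be a nonzero form of degree $d$.  Following
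Bl\"aser, Eisenbud and Schreyer \cite{BES}, the \emph{Ulrich
complexity} $\uc(f)$ is the least $r\ge1$ for which there are a square
matrix $M$ of linear forms and a polynomial matrix $M'$ with
\[
\det M=f^r,\qquad MM'=f\cdot I.
\]
When $X=\{f=0\}\subseteq\P^{n-1}$ is smooth, the cokernel of $M$ is an
Ulrich bundle of rank $r$ on $X$, and all Ulrich bundles on $X$ arise
in this way \cite{beauville}.  Ulrich sheaves give determinantal
formulas for Chow forms \cite{ES}.  They exist on all complete
intersections \cite{HUB}, though not on all smooth varieties
\cite{anghel}.

The problem is to find how $\uc(f)$ grows with $n$.  For smooth
quadrics, spinor bundles show that it has order $2^{n/2}$.  A
conjecture of Buchweitz, Greuel and Schreyer \cite{BGS} predicts a
lower bound of the same order for smooth hypersurfaces of any degree
$d\ge2$.  A linear lower bound is proved in \cite{LRT}, and the recent
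preprints \cite{Kobs,CIbound} give lower bounds that are exponential
in $n$ for fixed $d$.

\subsection*{Matrix Roots}
A \emph{root} of $f$ of size $N\ge1$ is an $N\times N$ matrix $M$ of
linear forms such that
\[
M^d=f\cdot I.
\]
Roots are the same as finite-dimensional representations of the
generalized Clifford algebra of $f$ \cite{childs}.  Backelin and
Herzog \cite{BH} proved that every form has one.  Their method starts
from an expression of $f$ as a sum of $s$ products of linear forms,
and it gives
\begin{equation}
\label{classical}
\uc(f)\le d^{\,s-1};
\end{equation}
see \cite{BES,HUB}.  A product of $d$ linear forms depends on at most
$dn$ parameters, so a general form needs
$s\ge\binom{n+d-1}{d}/(dn)$ summands.  The right-hand side of
\eqref{classical} is then exponential in $n^{d-1}$.  We know of no
smaller exponent in the literature.  Thus, even for a general cubic,
$\log\uc(f)$ was only known to lie between a multiple of $n$ and a
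multiple of $n^2$.

\subsection*{Our Results}
For fixed $d\ge3$ and $n\to\infty$, we prove the following.
\begin{itemize}
\item Every form of degree $d$ in $n$ variables has a root of size at
most $\exp(n^{\lfloor d/2\rfloor+o(1)})$, and the same bound holds for
its Ulrich complexity.
\item Every smooth cubic in $n$ variables satisfies
$\log\uc(f)=n^{1+o(1)}$.
\end{itemize}
The second statement settles the growth exponent in degree $3$.  For
$d\ge4$ we do not know whether our exponent is the true one.

The main step concerns forms $t^{e-1}h$, where $h\in S$ is an arbitrary
form of fixed degree $e$ and $t$ is a new variable.  We show that they
have roots of size $\exp(n^{o(1)})$.  For instance, if $q$ is a
nondegenerate quadric, then the cubic $tq$ has a root of subexponential
size, although every root of $q$ has size at least
$2^{\lfloor n/2\rfloor}$.

Three ideas from earlier work enter the proof.  Lemma~\ref{products}
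combines Hrube\v{s}'s use of partly anticommuting matrices in
sums-of-squares formulas \cite{hrubes} with the polynomial method in
two characteristics of Frankl and Wilson \cite{FW} and Alon
\cite{alon}.  Proposition~\ref{chainexists} uses a Lefschetz operator
with small kernel and cokernel, as in the examples of Iyengar and
Walker \cite{IW}.  Proposition~\ref{chaintoroot} stores intermediate
results in coordinates that are already in use and restores them
later.  This is the principle of catalytic computation
\cite{BC,BCKLS}, which Potechin \cite{potechin} applied to the
computation of many copies of one function.

The main result is Theorem~\ref{main}.  Its consequences for Ulrich
sheaves are Theorems~\ref{ulrich} and~\ref{cubic}.

\section{Roots of Forms}

\subsection{Notation}
All vector spaces denoted by $U$, $V$ or $Z$ are finite-dimensional
over $K$, and unmarked tensor products are over $K$.  A \emph{linear
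matrix} $V\to V'$ is an element of $\operatorname{Hom}(V,V')\otimes
S_1$, and a \emph{constant} map is an element of
$\operatorname{Hom}(V,V')$.  We write $S_{\le1}=K\oplus S_1$.
Throughout this section, $h\in S$ is a nonzero form of degree $e\ge2$,
and $\zeta\in K$ is a primitive $e$-th root of unity.  We assume
$n\ge3$ and set
\[
\gamma(n)=\exp\big(\sqrt{\log n}\,\log\log n\big).
\]
Then $\gamma(n)\ge\gamma(3)>1$, and $\gamma(n)^C=n^{o(1)}$ for every
constant $C$.

We will use the following standard consequence of the $q$-binomial
theorem.  If $\xi$ is a primitive $d$-th root of unity and
$Y_kY_j=\xi Y_jY_k$ for all $j<k$, then
\begin{equation}
\label{qsum}
(Y_1+\cdots+Y_m)^d=Y_1^d+\cdots+Y_m^d.
\end{equation}

\subsection{Chains}
The following notion is an approximate version of a root of $h$, in
which the matrices need not be square.

\begin{definition}
\label{chaindef}
A \emph{\bfseries chain} for $h$ consists of vector spaces and linear
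matrices
\[
V_1\xrightarrow{\ L\ }V_2\xrightarrow{\ L\ }\cdots
\xrightarrow{\ L\ }V_{2e},\qquad V_1\ne0,
\]
together with injective constant maps $\eps:V_p\to V_{e+p}$ such that
$L^e=h\eps$ on $V_p$ for $1\le p\le e$.  Its \emph{\bfseries width} and
its \emph{\bfseries defect} are
\[
w=\sum_{p=1}^e\dim V_p,\qquad
\delta=\sum_{p=1}^e(\dim V_{e+p}-\dim V_p).
\]
The chain is \emph{\bfseries slow} if $\delta\le\dim V_1$.
\end{definition}

Computing $L^{e+1}$ in two ways shows that $L\eps=\eps L$ on $V_p$ for
$1\le p<e$.  A root of $h$ gives a chain of defect $0$.

\subsection{Main Theorem}
We can now state the result of this section.

\begin{theorem}
\label{main}
For every $d\ge3$ there is a constant $C_d$ with the following
property.  Let $f\in S$ be a nonzero form of degree $d$, let
$k=\lfloor d/2\rfloor$, and suppose that $f\in(l_1^k,\dots,l_s^k)$ for
some linear forms $l_1,\dots,l_s$.  Then $f$ has a root whose size $N$
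is divisible by $d$ and satisfies
\[
\log N\le s\,\gamma(n)^{C_d}.
\]
For every $f$, one can take $s\le n^{\lfloor d/2\rfloor}$.
\end{theorem}

The proof rests on two propositions.  The first says that small slow
chains exist, and the second converts a slow chain into an exact root.

\begin{proposition}
\label{chainexists}
There is a constant $C$, depending only on $e$, such that $h$ has a
slow chain whose width satisfies $\log w\le\gamma(n)^{C}$.
\end{proposition}

\begin{proposition}
\label{chaintoroot}
If $h$ has a slow chain of width $w$, then $t^{e-1}h\in S[t]$ has a
root of size $(2e-1)w$.
\end{proposition}

\subsection{Short Sums of Matrix Products}
A general form is not a short sum of products of linear forms.  We
show that $h\cdot I$ is nevertheless a short sum of products of linear
matrices.  Set
\[
\nu=\lceil\log_2n\rceil,\qquad R=(\nu+1)^{2\sqrt{\nu}},
\]
and note that $R\le\gamma(n)^{C}$ for an absolute constant $C$.

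\begin{lemma}
\label{pauli}
There are integers $\kappa,\rho\le R$, invertible constant matrices
$E_1,\dots,E_n$ of size $2^\kappa$, and vectors
$\alpha_i,\beta_i\in K^\rho$ for $1\le i\le n$, such that
\begin{equation}
\label{pauliid}
(\alpha_j\cdot\beta_i)\,(E_j^{-1}E_i+E_iE_j^{-1})=
\begin{cases}2I&i=j\\0&i\ne j.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Since $2^\nu\ge n$, we may use $\{0,1\}^\nu$ as the index set.  Let
$D(u,v)$ be the Hamming distance between $u,v\in\{0,1\}^\nu$, and let
$Q$ be the power of $2$ with $\sqrt\nu\le Q<2\sqrt\nu$.  Over any
field, a matrix whose $(u,v)$ entry is, for each $v$, a polynomial of
degree at most $m$ in $u$ has rank at most $(\nu+1)^m$.

First work over $K$.  Here $D(u,v)=\sum_j(u_j+v_j-2u_jv_j)$ has degree
$1$ in $u$, so the matrix
\[
P(u,v)=\prod_{1\le j\le\nu/Q}\Big(1-\frac{D(u,v)}{jQ}\Big)
\]
has rank $\rho\le R$.  Write $P(u,v)=\alpha_u\cdot\beta_v$ with
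$\alpha_u,\beta_v\in K^\rho$.  We have $P(u,u)=1$, and $P(u,v)=0$ if
$u\ne v$ and $Q$ divides $D(u,v)$.

Next work over $\F_2$.  Set $\omega(u,v)=0$ if $Q$ divides $D(u,v)$ and
$\omega(u,v)=1$ otherwise.  By Lucas's theorem, $\binom{D}{2^j}$ is
congruent mod $2$ to the $j$-th binary digit of $D$.  Hence
\[
\omega(u,v)=1+\prod_{2^j<Q}\Big(1+\binom{D(u,v)}{2^j}\Big).
\]
The binomial coefficient here is the elementary symmetric polynomial
of degree $2^j$ in $u_1+v_1,\dots,u_\nu+v_\nu\in\F_2$.  Thus $\omega$
has degree at most $Q-1$ in $u$.  It is an alternating matrix, so its
rank is an even number $2\kappa\le R$, and there are vectors
$y_u,y'_u\in\F_2^\kappa$ with
\[
\omega(u,v)=y_u\cdot y'_v+y_v\cdot y'_u.
\]
On the $K$-vector space with basis $\{[z]\mid z\in\F_2^\kappa\}$,
define $E_u[z]=(-1)^{y'_u\cdot z}[z+y_u]$.  Then
$E_uE_v=(-1)^{\omega(u,v)}E_vE_u$.  Consequently, whenever $u\ne v$,
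either $P(u,v)=0$ or $E_u$ and $E_v$ anticommute.  This gives
\eqref{pauliid}.
\end{proof}

\begin{lemma}
\label{products}
Let $N_0=2^{\kappa e}$.  Then $h\cdot I_{N_0}$ is a sum of $(2\rho)^e$
products, each having $e$ factors that are $N_0\times N_0$ linear
matrices.
\end{lemma}

\begin{proof}
For $1\le r\le\rho$, set
\[
X_r=\tfrac12\sum_{j=1}^n\alpha_{j,r}\,x_jE_j^{-1},\qquad
\varphi_r(T)=X_rT+TX_r.
\]
By \eqref{pauliid}, we have $\sum_r\beta_{i,r}\varphi_r(E_i)=x_iI$.
Write $h=\sum h_{i_1\dots i_e}x_{i_1}\cdots x_{i_e}$ and define the
constant matrices
\[
T_{r_1\dots r_e}=\sum_{i_1,\dots,i_e}h_{i_1\dots i_e}\,
\beta_{i_1,r_1}\cdots\beta_{i_e,r_e}\,
E_{i_1}\otimes\cdots\otimes E_{i_e}.
\]
Then
\[
h\cdot I_{N_0}=\sum_{r_1,\dots,r_e}
(\varphi_{r_1}\otimes\cdots\otimes\varphi_{r_e})(T_{r_1\dots r_e}).
\]
Each summand expands into $2^e$ products.  Each of these consists of
$e$ linear matrices of the form $I\otimes\cdots\otimes
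X_{r_j}\otimes\cdots\otimes I$ and one constant matrix, which we absorb
into a neighboring factor.
\end{proof}

\subsection{Proof of Proposition~\ref{chainexists}}
We put the products of Lemma~\ref{products} side by side and pass to a
tensor power.

\begin{proof}[Proof of Proposition~\ref{chainexists}]
Let $U_0=U_e=K^{N_0}$, and for $0<j<e$ let $U_j$ be the direct sum of
$(2\rho)^e$ copies of $K^{N_0}$.  Lemma~\ref{products} gives linear
matrices $U_0\to U_1\to\cdots\to U_e$ whose composition is $h\cdot I$.
They define a linear matrix $L_0$ on $U=U_0\oplus\cdots\oplus U_e$ that
vanishes on $U_e$.  We have $L_0^e=h\eps_0$, where $\eps_0$ maps $U_0$
identically onto $U_e$ and is zero on the other summands.  Also
\[
\dim U=\sigma N_0,\qquad\sigma=2+(e-1)(2\rho)^e\ge4.
\]

Let $G$ act on $U_j$ by $\zeta^j$, so that $GL_0=\zeta L_0G$ and
$G^e=I$.  Set $m=4e^4\sigma$, and on $V=U^{\otimes m}$ define
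\[
L=\sum_{j=1}^mG^{\otimes(j-1)}\otimes L_0\otimes I^{\otimes(m-j)},
\qquad
\eps=\sum_{j=1}^mI^{\otimes(j-1)}\otimes\eps_0\otimes I^{\otimes(m-j)}.
\]
Then $L^e=h\eps$ by \eqref{qsum}.

Give $U_0$ weight $-1$, give $U_e$ weight $1$, and give the other $U_j$
weight $0$.  These are the weights of a representation of
$\mathfrak{sl}_2$ on $U$ with raising operator $\eps_0$.  Therefore
$\eps$ is the raising operator on $V$.  It increases weights by $2$ and
is injective on the sum of the negative weight spaces.  Since $e\ge2$,
the matrix $L$ increases weights by at most $1$.  It follows that the
spaces
\[
V_p=\text{the sum of the weight spaces of $V$ of weight}\le p-e-1,
\qquad1\le p\le2e,
\]
form a chain for $h$.

It remains to check that this chain is slow.  Let $\mu_j$ be the
dimension of the weight $j$ space divided by $\dim V$.  Using
$|\sin(\theta/2)|\ge|\theta|/\pi$ for $|\theta|\le\pi$, we obtain
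\begin{align*}
\mu_j&=\frac1{2\pi}\int_{-\pi}^{\pi}
\Big(1-\frac4\sigma\sin^2\frac\theta2\Big)^m\cos(j\theta)\,d\theta\\
&\le\frac1{2\pi}\int_{-\infty}^{\infty}
\exp\Big(-\frac{4m\theta^2}{\pi^2\sigma}\Big)d\theta
=\frac{\sqrt\pi}{4}\sqrt{\frac\sigma m}<\frac1{4e^2}.
\end{align*}
Hence $\mu=\sum_{|j|<e}\mu_j$ is less than $1/(2e+1)$.  For
$1\le p\le e$, the weights of $V_{e+p}/V_p$ lie strictly between $-e$
and $e$.  Since $\mu_j=\mu_{-j}$, we conclude that
\[
\delta\le e\mu\dim V\le\tfrac12(1-\mu)\dim V=\dim V_1.
\]
Finally, $w\le e(\sigma N_0)^m$.  Since $\kappa,\rho\le R$, the number
$\log w$ is at most $R^{e+1}$ times a constant depending only on $e$.
\end{proof}

\subsection{Arrays}
We now prepare for the proof of Proposition~\ref{chaintoroot}.  Let $F$
be the fraction field of $S$ and let $\Nc$ be an $F$-vector space.  A
linear matrix $V\to V'$ induces a map $V\otimes\Nc\to V'\otimes\Nc$.

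\begin{definition}
Given linear matrices $V_1\xrightarrow{L}\cdots\xrightarrow{L}V_m$, an
\emph{\bfseries array} on $V_1,\dots,V_m$ is a family of elements
$a_{p,i}\in V_p\otimes\Nc$, for $1\le p\le m$ and $0\le i\le e$, such
that
\begin{equation}
\label{rec}
a_{p,i}=a_{p,i-1}+\zeta^iLa_{p-1,i},\qquad1\le i\le e.
\end{equation}
Here $a_{p,i}=0$ for $p\le0$.  We call $p$ the row index.
\end{definition}

Once row $p-1$ is known, any one entry of row $p$ can be chosen freely,
and it determines the rest of that row.  So an array is specified by
one entry in each row.

\begin{lemma}
\label{arraylemma}
\leavevmode
\begin{enumerate}
\item Every array satisfies $a_{p,e}=a_{p,0}+L^ea_{p-e,e}$.  In
particular, $a_{p,e}=a_{p,0}$ for $p\le e$.
\item If $c$ is an array on $V_1,\dots,V_e$, then there is an array
$c'$ on the same spaces such that, for $1\le p\le e$,
\[
c'_{p,0}=(\zeta^{p-1}-1)\,c_{p,e-1},\qquad
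c'_{p,e+1-p}=(\zeta^{p-1}-1)\,c_{p,e+1-p}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Regard column $i$ as an element $a_{\bullet,i}$ of
$\bigoplus_pV_p\otimes\Nc$, and let $L$ be zero on $V_m$.  Then
\eqref{rec} says $(1-\zeta^iL)a_{\bullet,i}=a_{\bullet,i-1}$.  Since
$\prod_{i=1}^e(1-\zeta^iL)=1-L^e$, part (1) follows.

For (2), set $c_{p,-1}=c_{p,e-1}$.  By (1), the relation \eqref{rec}
for $c$ then holds for $i=0$ as well.  Define
\[
c'_{p,i}=(\zeta^{p-1}-\zeta^{-i})\,c_{p,i-1}+(\zeta^{-i}-1)\,c_{p,i},
\qquad0\le i\le e.
\]
This has the required values at $i=0$ and $i=e+1-p$.  For $i\ge1$,
applying \eqref{rec} to $c$ in columns $i-1$ and $i$ gives
\[
\zeta^iLc'_{p-1,i}=(\zeta^{p-1}-\zeta^{1-i})(c_{p,i-1}-c_{p,i-2})
+(\zeta^{-i}-1)(c_{p,i}-c_{p,i-1}).
\]
The right-hand side equals $c'_{p,i}-c'_{p,i-1}$, so $c'$ is an array.
\end{proof}

\subsection{Proof of Proposition~\ref{chaintoroot}}
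We adjoin a $(2e-1)$-th root $\lambda$ of $h$ and look for a basis in
which multiplication by $\lambda$ has entries of degree at most $1$.
Arrays supply elements on which $\lambda$ acts in this way, but the
defect of the chain makes them too numerous.  The remedy is to let the
surplus coordinates carry part of $V_1$, which then needs no basis
elements of its own for $e-1$ steps.

\begin{proof}[Proof of Proposition~\ref{chaintoroot}]
Let $\Rc=F[\lambda]/(\lambda^{2e-1}-h)$, and let $\Nc$ be a free
$\Rc$-module of rank $w$.  Then $\lambda$ is invertible and
$\dim_F\Nc=(2e-1)w$.  An element of $V\otimes\Nc$ has $\dim V$
coordinates in $\Nc$, whose $K$-span does not depend on the basis of
$V$.  Choose $u_p\in V_p\otimes\Nc$ for $1\le p\le e$ so that their $w$
coordinates form an $\Rc$-basis of $\Nc$.

Choose decompositions $V_{e+p}=\eps V_p\oplus Z_p$ for $1\le p\le e$.
Since the chain is slow, there is an isomorphism
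\[
V_1\simeq Z_0\oplus Z_1\oplus\cdots\oplus Z_e,\qquad
\dim Z_0=\dim V_1-\delta.
\]
Let $(v_0,v_1,\dots,v_e)$ be the image of $u_1$.  For $p\ge1$, we
regard $v_p\in Z_p\otimes\Nc$ as an element of $V_{e+p}\otimes\Nc$ and
set
\[
z_p=\lambda^{e+p-1}v_p.
\]

\medskip
\noindent{\bf Step 1: The arrays.}
Define three arrays by prescribing one entry in each row:
\begin{itemize}
\item $a$ on $V_1,\dots,V_{2e}$, with $a_{p,e+1-p}=u_p$ and
$a_{e+p,0}=z_p$ for $1\le p\le e$;
\item $c$ on $V_1,\dots,V_e$, with first row zero and $c_{p,e+1-p}=u_p$
for $2\le p\le e$;
\item $g$ on $V_{e+1},\dots,V_{2e}$, with rows numbered $1,\dots,e$ and
$g_{p,0}=z_p$.
\end{itemize}
Since $\eps$ commutes with $L$, the family $b=h\eps c+g$ is an array on
$V_{e+1},\dots,V_{2e}$.  Let $c'$ be the array attached to $c$ by
Lemma~\ref{arraylemma}(2).  Its first row is zero.

We claim that
\begin{equation}
\label{ab}
a_{e+p,e+1-p}=b_{p,e+1-p},\qquad2\le p\le e.
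\end{equation}
To see this, set $y_{p,i}=a_{e+p,i}-h\eps a_{p,i}-g_{p,i}$ for
$1\le p\le e$.  Lemma~\ref{arraylemma}(1) and $L^e=h\eps$ give
$y_{p,e}=0$.  For $p\ge2$ we have
$y_{p,i-1}=y_{p,i}-\zeta^iLy_{p-1,i}$.  Induction on $p$, and
descending induction on $i$, show that $y_{p,i}=0$ for $i\ge e+1-p$.
Now \eqref{ab} follows, since $a_{p,e+1-p}=c_{p,e+1-p}$ for $p\ge2$.

We rescale the arrays by setting
\[
A_{p,i}=\lambda^{e+1-p-i}a_{p,i},\qquad
B_{p,i}=\lambda^{1-p-i}b_{p,i},\qquad
C_{p,i}=\lambda^{e+1-p-i}c'_{p,i}.
\]
For each $Y\in\{A,B,C\}$, the relation \eqref{rec} becomes
\begin{equation}
\label{shift}
\lambda Y_{p,i}=Y_{p,i-1}+\zeta^iLY_{p-1,i},\qquad1\le i\le e.
\end{equation}
The definitions and \eqref{ab} give
\begin{align}
A_{p,e+1-p}&=u_p,& A_{e+p,0}&=\lambda^ev_p&&(1\le p\le e),\label{bd1}\\
C_{p,e+1-p}&=(\zeta^{p-1}-1)u_p,& B_{p,e+1-p}&=A_{e+p,e+1-p}&&(2\le p\le e).
\label{bd2}
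\end{align}

We need two more identities.  By Lemma~\ref{arraylemma}(1),
$a_{e+1,e}=h\eps u_1+z_1$.  Thus \eqref{shift} for $A_{e+1,e}$ reads
\begin{equation}
\label{key1}
\eps(\lambda^eu_1)+\lambda v_1=A_{e+1,e-1}+LA_{e,e}.
\end{equation}
For $2\le p\le e$, we have
$g_{p,e-1}=g_{p,e}-Lg_{p-1,e}=z_p-Lz_{p-1}$.  Substituting this into
$b_{p,e-1}=h\eps c_{p,e-1}+g_{p,e-1}$ and multiplying by
$\lambda^{2-p-e}$ gives
\begin{equation}
\label{key2}
(\zeta^{p-1}-1)^{-1}\eps(C_{p,0})+\lambda v_p=B_{p,e-1}+Lv_{p-1}.
\end{equation}
The left-hand sides of \eqref{key1} and \eqref{key2} are written
according to the decomposition $V_{e+p}=\eps V_p\oplus Z_p$.

\medskip
\noindent{\bf Step 2: The subspace $H$.}
Let $H\subseteq\Nc$ be the $K$-span of the coordinates of the following
elements:
\begin{itemize}
\item[(a)] $A_{p,i}$ for $1\le i\le e$ and $e+1\le p+i\le2e$;
\item[(b)] $B_{p,i}$ for $2\le p\le e$ and $e+1-p\le i\le e-1$;
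\item[(c)] $C_{p,i}$ for $2\le p\le e$ and $1\le i\le e-p$;
\item[(d)] $\lambda^jv_0$ for $1\le j\le e-1$.
\end{itemize}
For $0\le j\le e-1$, the elements of (a) with $p+i=e+1+j$ lie in rows
$j+1,\dots,j+e$, so they have $w+\sum_{p=1}^j\dim Z_p$ coordinates.
Hence the four lists have
\begin{gather*}
ew+\sum_{p=1}^e(e-p)\dim Z_p,\qquad
\sum_{p=2}^e(p-1)(\dim V_p+\dim Z_p),\\
\sum_{p=2}^e(e-p)\dim V_p,\qquad(e-1)(\dim V_1-\delta)
\end{gather*}
coordinates, respectively.  The terms involving $\dim Z_p$ add up to
$(e-1)\delta$, and we obtain
\begin{equation}
\label{dimH}
\dim_KH\le(2e-1)w.
\end{equation}

\medskip
\noindent{\bf Step 3: Multiplication by $\lambda$.}
Let $H^+=S_{\le1}\cdot H$.  We show that $\lambda H\subseteq H^+$.  We
say that an element of $V\otimes\Nc$ lies in $H$ or $H^+$ if all its
coordinates do.  Constant maps preserve both properties, and $L$ takes
elements lying in $H$ to elements lying in $H^+$.

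By \eqref{bd1}, every $u_p$ occurs in list (a), so every $u_p$ and
$v_p$ lies in $H$.  Therefore the right-hand sides of \eqref{key1} and
\eqref{key2} lie in $H^+$.  Taking components and using the injectivity
of $\eps$, we see that
\begin{equation}
\label{inH}
\lambda^ev_p\ \ (0\le p\le e),\qquad\lambda v_p\ \ (1\le p\le e),\qquad
C_{p,0}\ \ (2\le p\le e)
\end{equation}
all lie in $H^+$.  We now go through the four lists.
\begin{itemize}
\item For list (d), use $\lambda^ev_0\in H^+$.  Since $\lambda v_0$
occurs in (d), it also follows from \eqref{inH} that
$\lambda u_1\in H^+$.
\item Let $2\le p\le e$ and $1\le i\le e+1-p$.  Then $C_{p-1,i}$ is
zero or occurs in (c), while $C_{p,i-1}$ occurs in (c) or in
\eqref{inH}.  So $\lambda C_{p,i}\in H^+$ by \eqref{shift}.  This
covers list (c).  By \eqref{bd2}, it also gives $\lambda u_p\in H^+$
for $p\ge2$.  We have now treated the elements of (a) with $p+i=e+1$.
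\item Let $1\le i\le e$ and $e+2\le p+i\le2e+1$.  Then $A_{p-1,i}$
occurs in (a).  So does $A_{p,i-1}$, unless $i=1$, in which case it
equals $\lambda^ev_{p-e}\in H^+$.  Hence $\lambda A_{p,i}\in H^+$.
This covers the rest of (a) and, by \eqref{bd2}, the elements of (b)
with $i=e+1-p$.
\item For the other elements of (b), we have $e+2-p\le i\le e-1$.  Then
$p\ge3$, and both $B_{p,i-1}$ and $B_{p-1,i}$ occur in (b).  Hence
$\lambda B_{p,i}\in H^+$.
\end{itemize}

\medskip
\noindent{\bf Step 4: The root.}
The $F$-span of $H$ is stable under $\lambda$ by Step~3 and contains an
$\Rc$-basis of $\Nc$, so it equals $\Nc$.  In view of \eqref{dimH}, a
$K$-basis of $H$ is then an $F$-basis of $\Nc$.  By Step~3, the matrix
of $\lambda$ in this basis is $M_0+M_1(x)$, with $M_0$ constant and
$M_1$ linear.  It satisfies $(M_0+M_1(x))^{2e-1}=h\cdot I$.  Replacing
$x$ by $x/t$ and multiplying by $t^{2e-1}$ gives
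\[
(tM_0+M_1(x))^{2e-1}=t^{e-1}h\cdot I.\qedhere
\]
\end{proof}

\begin{remark}
Only the case $e=2$ is needed for cubics, and there the construction
can be checked directly.  We have $\lambda^3=h$, and $H$ is spanned by
the coordinates of $u_1$, $u_2$, $\lambda v_0$ and
\[
A_{2,2}=\lambda^{-1}(u_2+Lu_1),\quad
A_{3,1}=\lambda v_1-\lambda^{-1}Lu_2,\quad
B_{2,1}=\lambda\eps u_2+\lambda v_2-Lv_1.
\]
The action of $\lambda$ is read off from the identities
\begin{gather*}
\eps(\lambda^2u_1)+\lambda v_1=A_{3,1}+LA_{2,2},\qquad
\eps(\lambda u_2)+\lambda v_2=B_{2,1}+Lv_1,\\
\lambda A_{2,2}=u_2+Lu_1,\quad
\lambda A_{3,1}=\lambda^2v_1-Lu_2,\quad
\lambda B_{2,1}=\lambda^2v_2-LA_{3,1}.
\end{gather*}
\end{remark}

\subsection{Proof of the Main Theorem}
It remains to add up the pieces, which we do with the classical tensor
product construction \cite{BH,childs}.

\begin{proof}[Proof of Theorem~\ref{main}]
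Set $e=d-k\ge2$.  Discarding zero terms, write
$f=\sum_{j=1}^sl_j^kh_j$, where each $h_j$ is a nonzero form of degree
$e$.  By Propositions~\ref{chainexists} and~\ref{chaintoroot},
$t^{e-1}h_j$ has a root $M_j$ of size $(2e-1)w_j$, where
$\log w_j\le\gamma(n)^C$ and $C$ depends only on $d$.

If $d$ is odd, then $d=2e-1$ and $k=e-1$, so $M_j$ is a root of
$t^kh_j$.  If $d$ is even, then $d=2e$ and $k=e$.  In this case, the
cyclic $d\times d$ block matrix with blocks $tI,M_j,\dots,M_j$ is a
root of $t^kh_j$.  In both cases, substituting $t=l_j$ gives a root of
$l_j^kh_j$ whose size is divisible by $d$ and is at most $d^2w_j$.

Let $\xi$ be a primitive $d$-th root of unity, and choose constant
$d\times d$ matrices with $YX=\xi XY$ and $X^d=Y^d=I$.  If $M$ and $M'$
are roots of two forms of degree $d$, then \eqref{qsum} shows that
\[
M\otimes I\otimes X+I\otimes M'\otimes Y
\]
is a root of their sum.  Hence $f$ has a root whose size is divisible
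by $d$ and is at most $\prod_{j=1}^s(d^3w_j)$.  This gives the stated
bound for a suitable $C_d$.

Finally, in characteristic $0$ the space $S_k$ has a basis consisting
of $k$-th powers of linear forms.  The ideal generated by such a basis
contains $S_d$, so we can always take $s=\dim S_k\le n^k$.
\end{proof}

\section{Ulrich Sheaves of Small Rank}

We now return to Ulrich sheaves.  Recall that an Ulrich sheaf on a
subscheme $X\subseteq\P^{n-1}$ of pure codimension $c$ is the sheaf of
a nonzero graded $S$-module that is annihilated by the ideal of $X$, is
generated in degree $0$, and has a linear free resolution of length $c$
\cite{ES}.  If $X$ is smooth, such a sheaf is a vector bundle.

\subsection{Hypersurfaces and Complete Intersections}
In the next statement, $o(1)$ denotes a quantity that depends only on
$d$ and $n$ and tends to $0$ as $n\to\infty$.

\begin{theorem}
\label{ulrich}
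Fix $d\ge3$.
\begin{enumerate}
\item Every nonzero form $f\in S$ of degree $d$ satisfies
\[
\log\uc(f)\le n^{\lfloor d/2\rfloor}\gamma(n)^{C_d}
=n^{\lfloor d/2\rfloor+o(1)}.
\]
\item Every smooth complete intersection of positive dimension in
$\P^{n-1}$, defined by $c$ forms of degree at most $d$, carries an
Ulrich bundle of rank at most
$\exp(c\,n^{\lfloor d/2\rfloor+o(1)})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M$ be the root of size $N$ given by Theorem~\ref{main}.  Then
$M\cdot M^{d-1}=f\cdot I$ and $(\det M)^d=f^N$.  Thus $\det M$ is a
nonzero scalar times $f^{N/d}$, and the scalar can be removed by
rescaling $M$.  So $\uc(f)\le N/d$, which proves (1).

For (2), let $f_1,\dots,f_c$ be the defining forms, and choose roots
$M_j$ of sizes $N_j\le\exp(n^{\lfloor d/2\rfloor+o(1)})$.  In degrees
at least $3$ these come from Theorem~\ref{main}.  A linear form is its
own root, and a quadric has a root of size $2^n$ given by its Clifford
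algebra.  Let $P_j$ be the tensor product over $S$ of the cokernels of
$M_1,\dots,M_j$, with $P_0=S$.  It is annihilated by $f_1,\dots,f_j$.
Suppose that $P_{j-1}$ has a linear resolution of length $j-1$.  Then
it is Cohen--Macaulay of codimension $j-1$, so $f_j$ is a
nonzerodivisor on it.  Hence
$M_j:P_{j-1}(-1)^{N_j}\to P_{j-1}^{N_j}$ is injective, and the mapping
cone is a linear resolution of $P_j$ of length $j$.  By induction,
$P_c$ defines an Ulrich bundle, and its rank is at most its number of
generators $N_1\cdots N_c$.
\end{proof}

\subsection{Cubic Hypersurfaces}
To see that the exponent is optimal for $d=3$, we need an exponential
lower bound.  Such bounds are known \cite{Kobs,CIbound}, and we claim
no novelty for the next proposition.  We include a short proof for
completeness.

\begin{proposition}
\label{lower}
Let $f\in S$ be a form of degree $d$ defining a smooth hypersurface,
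let $p$ be a prime dividing $d$, and set $m=\lfloor(n-2)/2\rfloor$.
Then $d\cdot\uc(f)\ge p^{m/(p-1)}$.
\end{proposition}

\begin{proof}
Let $M$ be a linear matrix of size $N=d\cdot\uc(f)$ whose determinant
is a power of $f$.  The coefficients of $f$ and $M$ generate a field
that embeds in $\C$, so we may assume $K=\C$.  The Milnor fiber
$\Phi=\{f=1\}\subseteq\C^n$ is $(n-2)$-connected \cite{milnor}, and the
group $\mu_p$ of $p$-th roots of unity acts on it by scalars.  The unit
sphere $\Sigma\subseteq\C^{m+1}$ is a free $\mu_p$-complex of dimension
$2m+1\le n-1$.  Hence there is an equivariant map
$\psi:\Sigma\to\Phi$.

The matrix $M(\psi(y))$ is invertible for all $y\in\Sigma$, and it is
multiplied by $\xi$ when $y$ is multiplied by $\xi\in\mu_p$.  It
therefore trivializes $\eta^{\oplus N}$, where $\eta$ is the line
bundle on $\Sigma/\mu_p$ given by the standard character.  By
\cite[\S2.7]{atiyah}, the topological $K$-ring of this lens space is
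\[
\Z[\eta]/(\eta^p-1,(\eta-1)^{m+1}).
\]
Now let $\xi$ be a primitive $p$-th root of unity, and map this ring to
$\Z[\xi]/(\xi-1)^{m+1}$ by $\eta\mapsto\xi$.  Since $N(\eta-1)=0$, we
find that $(\xi-1)^m$ divides $N$ in $\Z[\xi]$.  As $(\xi-1)$ is a
prime ideal with $(\xi-1)^{p-1}=(p)$, the exponent of $p$ in $N$ is at
least $m/(p-1)$.
\end{proof}

\begin{theorem}
\label{cubic}
There is an absolute constant $C$ such that every cubic form $f$ in
$n\ge3$ variables that defines a smooth hypersurface satisfies
\[
3^{(n-7)/4}\le\uc(f)\le\exp\big(n\,\gamma(n)^C\big).
\]
In particular, $\log\uc(f)=n^{1+o(1)}$, uniformly in $f$.  The least
size of a root of $f$ is also $\exp(n^{1+o(1)})$.
\end{theorem}

\begin{proof}
The two inequalities follow from Proposition~\ref{lower} with $p=3$ and
from Theorem~\ref{ulrich}.  Since $f$ is irreducible, the size $N$ of
any root is divisible by $3$, and $N\ge3\uc(f)$ as in the proof of
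Theorem~\ref{ulrich}.  Together with Theorem~\ref{main}, this gives the
last assertion.
\end{proof}

For cubics containing a large linear space, Theorem~\ref{main} says
more.

\begin{corollary}
If a cubic hypersurface $\{f=0\}\subseteq\P^{n-1}$ contains a linear
space of codimension $s$ in $\P^{n-1}$, then
$\log\uc(f)\le s\,\gamma(n)^{C_3}=s\,n^{o(1)}$.
\end{corollary}

\begin{proof}
The form $f$ lies in an ideal generated by $s$ linear forms, so
Theorem~\ref{main} applies with $k=1$.
\end{proof}

\begin{remark}
By \eqref{classical}, a lower bound for $\uc(f)$ gives a lower bound
for the number of products of linear forms needed to express $f$.
Theorem~\ref{ulrich} shows that for cubics this argument can never give
more than $n^{1+o(1)}$, although a general cubic needs a number of
products of order $n^2$.
\end{remark}

\subsection{The Remaining Cases}
We do not know whether the term $o(1)$ in Theorem~\ref{cubic} can be
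removed, that is, whether $\log\uc(f)=O(n)$ for all cubics.  For smooth
hypersurfaces of degree $d\ge4$, our results place $\log\uc(f)$ between
a multiple of $n$ and $n^{\lfloor d/2\rfloor+o(1)}$, and we have not
closed this gap.

The exponent $k=\lfloor d/2\rfloor$ also occurs in a simpler problem.
A root $M$ gives a matrix factorization $f\cdot I=M^k\cdot M^{d-k}$
with entries of degrees $k$ and $d-k$.  The standard Koszul
construction of such a factorization starts from
$f=\sum_{j=1}^sg_jh_j$ with $\deg g_j=k$, and it has size $2^{s-1}$.
For a general form, counting parameters gives
\[
s\ge\frac{\dim S_d}{\dim S_k+\dim S_{d-k}},
\]
which has order $n^k$.  Thus a smaller exponent in Theorem~\ref{main}
would improve on the Koszul construction even for factorizations into
just two matrices of these degrees.

\end{document}
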